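\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\tpo}{\texorpdfstring{$(\mathbf{3}+\mathbf{1})$}{(3+1)}}
\newcommand{\tpt}{\texorpdfstring{$(\mathbf{2}+\mathbf{2})$}{(2+2)}}
\newcommand{\unl}{\textnormal{unl}}
\newcommand{\lbl}{\textnormal{lbl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{outline}{Outline}
\numberwithin{equation}{section}

\title{A short enumeration of $(\mathbf{3}+\mathbf{1})$-free posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A poset is \tpo-free when no vertex is incomparable to all three vertices of
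a chain $x<y<z$. Guay-Paquet, Morales and Rowland counted these posets, both
labelled and unlabelled, by a cubic equation involving the generating function
for bicoloured graphs. We give a short, self-contained proof of their theorem.
One observation about shortest paths yields a factorization from which the
equation can be read off, with no use of trace monoids or normal forms. We
also give brief proofs of their results on skeleta, automorphisms and
asymptotics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite poset is called \emph{\tpo-free} if it has no chain $x<y<z$ together
with a fourth vertex $w$ incomparable to all three. The class is best known
from the $e$-positivity conjecture of Stanley and Stembridge~\cite{StSt}.
Guay-Paquet~\cite{GP} used the structure of \tpo-free posets to reduce that
conjecture to the posets which are also \tpt-free, called semiorders, and
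Hikita~\cite{Hik} then proved it.

On the enumerative side, unlabelled semiorders are counted by the Catalan
numbers, and Hu~\cite{Hu} refined this count by height. Lewis and
Zhang~\cite{LZ} counted graded \tpo-free posets. The general problem was solved
by Guay-Paquet, Morales and Rowland~\cite{GMR,GMRProc} in terms of
\emph{bicoloured graphs}, that is, bipartite graphs with a specified lower and
upper class. Let $P$ and $B$ be the generating functions for \tpo-free posets
and for bicoloured graphs. Their theorem amounts to the equation
\begin{equation}\label{eq:main}
  P = 1 + uP^2 + \bigl(1-2u-B^{-1}\bigr)P^3,
\end{equation}
where $u=x$ for ordinary generating functions of unlabelled objects, and
$u=1-e^{-x}$ for exponential generating functions of labelled objects.

We know of two earlier derivations, the proof in~\cite{GMR} and the one
outlined in~\cite{GMRProc}. Both cut a poset into blocks, called clone sets and
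tangles, and record the arrangement of the blocks in a skeleton. Skeleta are
then regarded as elements of a trace monoid, their lexicographically maximal
words are characterized, and these words are counted. A second count of words
expresses tangles in terms of bicoloured graphs.

We start from the same encoding of posets by digraphs as~\cite{GMR}, and make
two changes. First, we look at shortest paths instead of cycles. The few lines
of Lemma~\ref{lem:paths} and its corollary replace the three cycle lemmas
of~\cite[Section~2.3]{GMR}. Second, we relax one axiom of the encoding on the
lowest $k$ levels. The same lemma shows that the relaxed digraphs are counted by
$P^k$. Deleting the start of a digraph leaves a relaxed one with $k=2$ or $k=3$,
and this gives~\eqref{eq:main}. The canonical partition, skeleta, traces and
both counts of words drop out of the argument.

\begin{remark}
Several ingredients are borrowed, although we prove all that we use. The digraph
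encoding, tangles and the statement of Corollary~\ref{cor:strong} come
from~\cite{GMR}; the description of the order by levels has antecedents
in~\cite{LZ,SkR}. Our factorizations are counterparts, on the digraphs
themselves, of the decomposition of words in~\cite[Section~3.3]{GMR}, and our
product corresponds to the concatenation of part listings in~\cite{GP}.
Splitting off everything reachable from a given set is a standard device for
Viennot's heaps of pieces~\cite{V}, and Hu~\cite{Hu} splits semiorders in a
similar way. Removing an initial strong component is the classical method for
counting strong tournaments~\cite{Moon}.
\end{remark}

\begin{outline}
Section~\ref{sec:structure} gives the encoding and two factorization lemmas.
Section~\ref{sec:enum} deduces the main theorem, Theorem~\ref{thm:enum}. The
proof of~\eqref{eq:main} is complete at that point. Sections~\ref{sec:skeleta}
and~\ref{sec:asympt} recover the remaining main results of~\cite{GMR}: the
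bijection with fleshed out skeleta, the count of skeleta, the automorphism
group, and the asymptotics.
\end{outline}

\section{Structure}\label{sec:structure}

All paths and cycles are directed. A \emph{source} is a vertex which receives
no edge. A strong component is \emph{initial} if no edge enters it from
outside; every non-empty finite digraph has one.

\subsection{Layered digraphs}

\begin{definition}[layered, supported, grounded]
A \emph{layered digraph} is a finite, possibly empty, digraph in which each
vertex $v$ has a \emph{level} $\ell(v)\in\{0,1,2,\dots\}$, such that:
\begin{enumerate}[({L}1)]
\item two vertices on adjacent levels are joined by exactly one edge, and there
  are no other edges; and
\item there is no \emph{tall $4$-cycle}, meaning a $4$-cycle which meets three
  levels.
\end{enumerate}
Levels may be empty, and isomorphisms must preserve levels. A vertex is
\emph{supported} if it receives an edge from the level below. For $k\ge1$, a
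layered digraph is \emph{$k$-grounded} if all its vertices on levels
$k,k+1,\dots$ are supported.
\end{definition}

The $1$-grounded digraphs are the auxiliary digraphs of~\cite{GMR}.

\begin{proposition}\label{prop:encode}
The rule
\begin{equation}\label{eq:order}
  v<w \iff \ell(w)\ge\ell(v)+2,\ \text{ or }\
  \ell(w)=\ell(v)+1 \text{ and } v\to w
\end{equation}
gives a bijection from $1$-grounded digraphs to \tpo-free posets on the same
vertex set.
\end{proposition}

\begin{proof}
For any digraph satisfying (L1), the rule defines a partial order in which
incomparable vertices are at most one level apart. So if $x<y<z$ are all
incomparable to $w$, their levels are $\ell(w)-1$, $\ell(w)$, $\ell(w)+1$, and
$x\to y\to z\to w\to x$ is a tall $4$-cycle. Conversely, a tall $4$-cycle read
from its lowest vertex has this form and induces a copy of \tpo. Thus (L2) holds
exactly when the order is \tpo-free. If the digraph is $1$-grounded, then
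$\ell(v)$ is the \emph{height} of $v$, the largest number of steps in a chain
ending at $v$. Hence the map is well defined and injective.

Given a \tpo-free poset, let $\ell$ be the height. Direct each pair on adjacent
levels upwards if it is comparable, and downwards otherwise. Every vertex of
positive height is then supported. To obtain~\eqref{eq:order}, it remains to show
that $\ell(z)\ge\ell(w)+2$ implies $w<z$. Choose $x<y<z$ on consecutive levels.
Since $\ell(w)\le\ell(x)$, the vertex $w$ is above none of them. If $w\not<z$,
it is also equal to none and below none of them, which gives a copy of \tpo.
\end{proof}

\subsection{Shortest paths}

The following lemma is the key to the proof.

\begin{lemma}\label{lem:paths}
In a layered digraph, a shortest path from one vertex to another always rises,
always falls, or stays within two adjacent levels.
\end{lemma}

\begin{proof}
Otherwise its steps are neither all alike nor alternating. So some segment
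$a\to b\to c\to d$ consists of two steps in one direction, preceded or followed
by a step in the other. This segment meets three levels, and $a$ and $d$ are on
adjacent levels. The edge $d\to a$ would close a tall $4$-cycle, and the edge
$a\to d$ would shorten the path.
\end{proof}

\begin{corollary}\label{cor:strong}
Each strong component of a layered digraph lies within two adjacent levels.
\end{corollary}

\begin{proof}
Otherwise it contains vertices $x$ and $z$ exactly two levels apart. By
Lemma~\ref{lem:paths}, shortest paths from $x$ to $z$ and from $z$ to $x$ have
two steps each. Together they form a tall $4$-cycle.
\end{proof}

\subsection{Factorizations}

\begin{definition}[product, shift, tangle]
Let $A$ and $A'$ be layered digraphs on disjoint vertex sets. Their
\emph{product} $AA'$ is their union, with all levels kept, and with the new
edges required by (L1) directed from $A$ to $A'$. The \emph{shift} $A^+$ is $A$
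with every vertex raised by one level. A \emph{tangle} is a strongly connected
layered digraph whose non-empty levels are $0$ and $1$.
\end{definition}

Every cycle of $AA'$ lies in one factor, so $AA'$ is layered. Conversely, a
layered digraph is the product of two complementary induced subdigraphs whenever
no edge goes from the second to the first.

\begin{lemma}\label{lem:split}
For $k\ge1$, the $(k+1)$-grounded digraphs are exactly the products $A^+R$ in
which $A$ is $k$-grounded and $R$ is $1$-grounded. This factorization is unique.
\end{lemma}

\begin{proof}
Such a product is $(k+1)$-grounded, since supported vertices of a factor remain
supported. The factor $R$ contains level $0$, no edge leaves it, and each of its
vertices is reached by a rising path from level $0$. So $R$ consists of the
vertices reachable from level $0$, which proves uniqueness.

Now let $D$ be $(k+1)$-grounded, and let $R$ be induced by the vertices
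reachable from level $0$. It contains level $0$ and no edge leaves it, so
$D=A^+R$ for some $A$. Vertices of $A^+$ can only be supported from within
$A^+$, so $A$ is $k$-grounded. For $v\in R$ above level $0$, take a shortest
path from level $0$ to $v$. It never returns to level $0$, so by
Lemma~\ref{lem:paths} it always rises. Its last edge supports $v$ within $R$.
\end{proof}

\begin{example}
Place $a$ on level $0$, both $b$ and $c$ on level $1$, and $d$ on level $2$,
with edges $b\to a\to c$ and $b\to d\to c$. This digraph is $2$-grounded. Its
factors are $A^+=(b\to d)$ and $R=(a\to c)$, so it corresponds to a pair of
two-vertex chains.
\end{example}

\begin{lemma}\label{lem:start}
Let $D$ be a non-empty layered digraph which is $1$-grounded or lies within
levels $0$ and $1$. Then exactly one of the following holds:
\begin{enumerate}[(a)]
\item $D$ has a source on level $0$;
\item $D$ has a source on level $1$;
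\item $D=XD'$ for a tangle $X$ and a layered digraph $D'$.
\end{enumerate}
In the last case the factorization is unique.
\end{lemma}

\begin{proof}
The three cases describe the possible initial components within levels $0$
and~$1$. Such a component exists. Indeed, if $D$ is $1$-grounded, a lowest
vertex of an initial component is unsupported, hence on level $0$, and
Corollary~\ref{cor:strong} applies. Two distinct initial components have no edge
between them. Within levels $0$ and $1$, this forces both to be single vertices
on the same level.
\end{proof}

\section{Enumeration}\label{sec:enum}

The subscript $\unl$ indicates an ordinary generating function for unlabelled
objects, and $\lbl$ an exponential generating function for labelled objects.
Let $P(x)$ count \tpo-free posets. Let $B(x,y)$ count bicoloured graphs and let
$T(x,y)$ count tangles, with $x$ marking lower vertices and $y$ marking upper
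vertices. In particular,
\[
  B_\lbl(x,y)=\sum_{i,j\ge0}2^{ij}\,\frac{x^i}{i!}\,\frac{y^j}{j!}.
\]
Non-empty sets of vertices with no further structure are counted by
\[
  C_\unl(x)=\frac{x}{1-x},\qquad C_\lbl(x)=e^x-1.
\]

\begin{theorem}[{Guay-Paquet, Morales and Rowland \cite[Theorem~3.1]{GMR}}]
\label{thm:enum}
Let $S(c,t)$ be the formal power series determined by
\begin{equation}\label{eq:S}
  S=1+\frac{c}{1+c}\,S^2+tS^3.
\end{equation}
Then
\[
  P_\unl(x)=S\bigl(C_\unl(x),T_\unl(x,x)\bigr),\qquad
  P_\lbl(x)=S\bigl(C_\lbl(x),T_\lbl(x,x)\bigr),
\]
and
\begin{align*}
  T_\unl(x,y)&=1-x-y-B_\unl(x,y)^{-1},\\
  T_\lbl(x,y)&=e^{-x}+e^{-y}-1-B_\lbl(x,y)^{-1}.
\end{align*}
\end{theorem}

In~\cite{GMR} the series $S$ is also identified as the generating function for
skeleta. We do not need this fact, and we derive it afterwards in
Theorem~\ref{thm:skeleta}.

All our constructions commute with renaming the vertices. A unique factorization
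therefore gives a product of generating functions of either kind, so we drop the
subscripts and treat both cases at once. Put
\[
  u(x)=\frac{C(x)}{1+C(x)},\qquad\text{so that}\qquad
  u_\unl(x)=x,\quad u_\lbl(x)=1-e^{-x}.
\]

\subsection{Sources}

\begin{lemma}\label{lem:sources}
Let $F$ count a class of layered digraphs which is closed under isomorphism and
under adding or deleting a source on level $i$. If $x$ marks the vertices on
level~$i$, then the members having a source on level $i$ are counted by $u(x)F$.
\end{lemma}

\begin{proof}
Let $F_0$ count the members with no source on level $i$. Vertices on one level
are not adjacent, so deleting all sources on level $i$ creates no new source
there. Thus the members of the class are, uniquely, the products of a possibly
empty set of vertices on level $i$ with a member counted by $F_0$. So
$F=(1+C)F_0$, and the required series is $CF_0=uF$.
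\end{proof}

\subsection{Tangles}

\begin{proof}[Proof of the formulas for $T$]
Direct the edges of a bicoloured graph upwards and its non-edges between the two
classes downwards. This identifies bicoloured graphs with layered digraphs
within levels $0$ and $1$. Count the non-empty ones according to
Lemma~\ref{lem:start}, using Lemma~\ref{lem:sources} for cases (a) and (b). We
get
\begin{equation}\label{eq:B}
  B(x,y)=1+\bigl(u(x)+u(y)+T(x,y)\bigr)B(x,y).
\end{equation}
Hence $T(x,y)=1-u(x)-u(y)-B(x,y)^{-1}$.
\end{proof}

\subsection{Posets}\label{sec:posets}

\begin{proof}[Proof of the formulas for $P$]
By Proposition~\ref{prop:encode} and Lemma~\ref{lem:split}, the $k$-grounded
digraphs are counted by $P^k$. We count the non-empty $1$-grounded digraphs
according to Lemma~\ref{lem:start}. Case (b) cannot occur, since a source is
unsupported.

A source on level $0$ supports all of level $1$. So the digraphs in case (a) are
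exactly the $2$-grounded digraphs with a source on level $0$. Being $2$-grounded
does not depend on level $0$, so by Lemma~\ref{lem:sources} they are counted by
$uP^2$.

In a product $XD'$ with $X$ a tangle, every vertex on level $1$ or $2$ is
supported from $X$, and no higher vertex is adjacent to $X$. So $XD'$ is
$1$-grounded exactly when $D'$ is $3$-grounded, and case (c) contributes
$T(x,x)P^3$. Therefore
\[
  P=1+uP^2+T(x,x)P^3 .
\]
Since $u$ and $T$ have no constant term, this equation has only one power series
solution. By~\eqref{eq:S}, that solution is $S(C(x),T(x,x))$.
\end{proof}

Theorem~\ref{thm:enum} is now proved.

\begin{remark}
Let $P_h$ count the \tpo-free posets with at most $h$ levels, so that $P_0=1$
and $P_1=1+C$. The product $A^+R$ lies below level $h$ exactly when $R$ lies
below level $h$ and $A$ lies below level $h-1$. The same proof therefore gives
\[
  P_h=1+uP_hP_{h-1}+T(x,x)P_hP_{h-1}P_{h-2}\qquad(h\ge2).
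\]
With $u=x$ and the last term omitted, this is the recurrence for semiorders
in~\cite{Hu}.
\end{remark}

\section{Skeleta and automorphisms}\label{sec:skeleta}

We recall the remaining definitions of~\cite{GMR}. In a $1$-grounded digraph,
two vertices lying on no cycle are \emph{clones} if they have the same level,
in-neighbours and out-neighbours. The equivalence classes are \emph{clone sets}.
The \emph{canonical partition} has as its blocks the clone sets and the
non-trivial strong components, which are shifted tangles by
Corollary~\ref{cor:strong}. The \emph{span} of a block is the set of levels it
meets, either $\{i\}$ or $\{i,i+1\}$; these are the labels $c_i$ and
$t_{i\,i+1}$ of~\cite{GMR}. Two spans are \emph{close} if some level of one is
within distance $1$ of some level of the other.

\begin{definition}[skeleton]
A \emph{skeleton} is a finite acyclic digraph whose nodes, called blocks, each
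carry a span, such that:
\begin{enumerate}[({S}1)]
\item distinct blocks are joined by an edge exactly when their spans are close;
\item unless the digraph is empty, it has exactly one source, whose span
  contains~$0$; and
\item for each \emph{flat} edge $X\to Y$, meaning one whose ends have the same
  span $\{i\}$, there is a path $X\to Z\to Y$.
\end{enumerate}
It is \emph{fleshed out} by placing a non-empty set of vertices in each block
with one level, and a shifted tangle in each block with two levels, all on
disjoint vertex sets.
\end{definition}

The blocks whose span contains $0$ are pairwise joined, so (S2) says just that
every block is reachable from one of them. Likewise, by the proof of
Lemma~\ref{lem:split}, a layered digraph is $1$-grounded exactly when every
vertex is reachable from level~$0$.

\begin{theorem}[Guay-Paquet, Morales and Rowland]\label{thm:skeleta}
\leavevmode
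\begin{enumerate}[(i)]
\item The canonical partition gives a bijection from \tpo-free posets to fleshed
  out skeleta.
\item The automorphism group of a \tpo-free poset is the direct product of the
  groups of level-preserving automorphisms of its blocks.
\item The series $S(c,t)$ counts skeleta up to isomorphism, with $c$ marking
  blocks with one level and $t$ marking blocks with two.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take a $1$-grounded digraph. If an edge goes from a block $X$ to another
block $Y$, then every vertex of $X$ has a path to every vertex of $Y$, because
tangles are strongly connected and clones have the same neighbours. No strong
component meets two blocks, so contracting the blocks gives an acyclic digraph.
It joins exactly the pairs of blocks with close spans, except for pairs of clone
sets on the same level. Two such clone sets are distinguished by some neighbour,
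so they can be named $X,Y$ in such a way that there is a path $X\to Z\to Y$. Add
the flat edge $X\to Y$. These additions do not change reachability, and the
result is a fleshed out skeleton.

Conversely, take a fleshed out skeleton. Between vertices on adjacent levels in
different blocks, direct the edge as in the skeleton. Every cycle stays in a
block, so we get a layered digraph whose non-trivial strong components are the
given tangles. By (S3), a longest path between two given blocks uses no flat
edge. Hence, for distinct blocks $X$ and $Y$, a path from $X$ to $Y$ in the
skeleton yields a path from every vertex of $X$ to every vertex of $Y$. It
follows that the digraph is $1$-grounded. It also follows that vertices in
different blocks of span $\{i\}$ are not clones, since a path from a vertex to
its clone would put it on a cycle. So the given blocks form the canonical
partition. The non-flat edges are recovered by contraction and the flat ones by
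reachability, so the two constructions are inverse.

(ii) The poset and its digraph have the same automorphisms, and these act on the
skeleton. The blocks of a given span are totally ordered by the edges, so a
skeleton has no non-trivial automorphism. Thus each block is mapped to itself.
Conversely, the direction of an edge between two blocks depends only on the
blocks, so automorphisms of the blocks can be combined freely.

(iii) Consider the unlabelled $1$-grounded digraphs in which every non-trivial
strong component is a $4$-cycle. Let $F$ count them, with $t$ marking these
components and $x$ marking the other vertices. The strong components of a
product are those of its factors, so the argument of Section~\ref{sec:posets}
applies unchanged and gives $F=1+xF^2+tF^3$. By (i) and the absence of
automorphisms of skeleta, $F$ is the generating function for skeleta evaluated
at $c=x/(1-x)$. Substituting $x=c/(1+c)$ gives~\eqref{eq:S}.
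\end{proof}

\section{Asymptotics}\label{sec:asympt}

Write $p_n=[x^n]P(x)$ and $b_n=[x^n]B(x,x)$, in either the labelled or the
unlabelled case.

\begin{theorem}[Guay-Paquet, Morales and Rowland]\label{thm:asympt}
In both cases, $p_n\sim b_n$.
\end{theorem}

In~\cite{GMR} this is deduced from Theorem~\ref{thm:enum} using results of
Bender, of Lewis and Zhang, and of Pr\"omel. Two rough estimates are enough. The
first follows the usual treatment of unlabelled graphs by Burnside's
lemma~\cite{HP}. The second follows Bender's principle~\cite{Ben} that linear
terms dominate when rapidly growing series are substituted into an analytic
function. Put $\beta_n=2^{n^2/4+n}/n!$.

\begin{lemma}\label{lem:size}
There is a constant $M\ge1$ such that $\beta_n/(2n+2)\le b_n\le M\beta_n$ for
all $n\ge1$, in both cases.
\end{lemma}

\begin{proof}
In the labelled case $n!\,b_n=\sum_i\binom ni2^{i(n-i)}$. This is at most
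$2^{n+n^2/4}$, and the middle term gives the lower bound. The unlabelled $b_n$
is at least the labelled one, so only its upper bound remains.

Let the colour classes have sizes $i$ and $j=n-i$. The sizes with
$\min(i,j)<n/4$ contribute at most $(n+1)2^{3n^2/16}=O(\beta_n)$. For the other
sizes, take permutations of the two classes which move $r$ and $s$ vertices.
There are at most $n^{r+s}$ such pairs. Each moves at least
$\max(rj,si)\ge(r+s)n/8$ of the $ij$ possible edges, so it fixes at most
$2^{ij-(r+s)n/16}$ graphs. By Burnside's lemma, for large $n$ the number of
isomorphism classes is at most
\[
  \frac{2^{ij}}{i!\,j!}\sum_{r,s\ge0}\bigl(n2^{-n/16}\bigr)^{r+s}
  \le 4\cdot\frac{2^{ij}}{i!\,j!}.
\]
The sum over $i$ is at most $4\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asympt}]
By Theorem~\ref{thm:enum} and~\eqref{eq:B}, the series $P(x)-B(x,x)$ is obtained
by substituting $c=C(x)$ and $t=T(x,x)$ into
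\[
  S(c,t)-\Bigl(1-\frac{2c}{1+c}-t\Bigr)^{-1}
  =-c+(\text{terms of degree at least }2).
\]
This function is analytic at the origin, by the implicit function theorem applied
to~\eqref{eq:S}. So for some $K\ge1$, the absolute values of its coefficients of
degree $k$ sum to at most $K^k$. The coefficients of $x^m$ in $C(x)$ and
$T(x,x)$ lie between $0$ and $b_m\le M\beta_m$. Therefore
\[
  |p_n-b_n|\le 1+\sum_{k\ge2}(KM)^k
  \sum_{\substack{n_1+\dots+n_k=n\\ n_1,\dots,n_k\ge1}}
  \beta_{n_1}\cdots\beta_{n_k}.
\]
Group these compositions by their largest part $n-j$, where $j\ge1$. For a given
$j$ there are at most $(j+1)2^{j-1}\le4^j$ of them, and each has
$k\le j+1\le2j$. Each also satisfies $\sum n_i^2\le n(n-j)$ and
$n!/(n_1!\cdots n_k!)\le n^j$, so that
$\beta_{n_1}\cdots\beta_{n_k}\le(n2^{-n/4})^j\beta_n$. Hence
\[
  |p_n-b_n|\le1+\beta_n\sum_{j\ge1}\bigl(4K^2M^2\,n2^{-n/4}\bigr)^j
  =O\bigl(n2^{-n/4}\beta_n\bigr),
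\]
which is $o(b_n)$ by Lemma~\ref{lem:size}.
\end{proof}

\end{document}
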